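# Unavoidability of Context-Free Languages Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A language is *unavoidable* if every sufficiently long word has a factor in it. We prove that unavoidability is undecidable for context-free languages over two letters. This remains true for deterministic context-free languages and for linear ones.

We also determine what context-free sets of forbidden factors can express. The letter-to-letter images of the subshifts they define are exactly the effective subshifts, and the entropies they realize are exactly the nonnegative upper semicomputable reals.

## 1 Introduction

Let $A$ be a finite alphabet and $L\subseteq A^+$. A word *avoids* $L$ if none of its factors lies in $L$, and $L$ is *unavoidable* if only finitely many words of $A^*$ avoid it (see [Lot, Chapter 1]). For regular $L$ this property is decidable, because the words avoiding $L$ form a regular language.

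Unavoidability links combinatorics on words to well-quasi-orders. Ehrenfeucht, Haussler and Rozenberg [EHR] showed that inserting words from a finite set generates a well-quasi-order exactly when the set is unavoidable. Bucher, Ehrenfeucht and Haussler [BEH] extended this to derivations by nonerasing context-free rules. Their criterion is the unavoidability of a certain context-free language.

Can one decide whether a context-free language is unavoidable? The usual undecidability proofs for grammars recognize the invalid computations of a Turing machine [Har]. They rely on the computation starting at the left end of the word. A forbidden factor cannot see the ends of the word, and a word may avoid every computation error by never starting a computation. In fact, any undecidability proof must produce context-free languages that some infinite word avoids but no periodic word does.

We construct such languages in two ways, and use them both for the decision problem and to describe the expressive power of context-free constraints. Table 1 summarizes the results.

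| Forbidden factors | Unavoidability | Letter-to-letter images of the subshifts |
|---|---|---|
| regular | decidable | sofic subshifts |
| deterministic context-free | **undecidable** (Theorem 2) | not determined here |
| linear context-free | **undecidable** (Theorem 3) | not determined here |
| context-free | **undecidable** | **effective subshifts** (Theorem 6) |
| recursively enumerable | undecidable | effective subshifts |

*Table 1. The entries in bold are proved in this paper.*

Section 2 gives the definitions. Section 3 states the undecidability results, and Section 4 the results on subshifts and entropy.

Much earlier work concerns particular languages. Over three letters, the words containing a square do not form a context-free language [ER, RW], and neither do the words containing an overlap [Ram]. On the other hand, the words that are not *prefixes* of a given aperiodic infinite word can form a context-free language [Ber, MBH]. Those constructions use the left end of the word.

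The closest result we know is due to Salo [Sal]. Using nested brackets, he builds a minimal effective subshift for which it is undecidable whether a given context-free language contains one of its factors. We also use nesting to let a pushdown automaton skip over irrelevant material. In Salo's setting the subshift is supplied in advance, whereas here the context-free language itself has to force the hierarchy. Our proof for linear languages also uses Kari's arithmetic tilings [Kar].

All proofs are in Section 5.

## 2 Basic Properties

### 2.1 Definitions

We write $w^R$ for the reversal of $w$. A context-free language is *deterministic* if a deterministic pushdown automaton accepts it by final state. It is *linear* if it has a grammar with at most one nonterminal on the right side of each rule. Both classes are effectively closed under union with regular languages.

For $L\subseteq A^+$, let $X_L\subseteq A^{\mathbb Z}$ be the set of bi-infinite words that avoid $L$. By compactness, $L$ is unavoidable if and only if $X_L=\emptyset$. For context-free $L$, unavoidability is semidecidable: search for a length at which every word has a factor in $L$.

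**Example.** The set $\{aa,bb,abab\}$ is unavoidable over $\{a,b\}$. A word avoiding $aa$ and $bb$ alternates, and every alternating word of length five contains $abab$.

**Example.** Let $K$ be the language of invalid computations of a machine, and let $\#$ be a new letter. The language $\#K\#$ is avoidable whatever the machine does, since a word need not contain $\#$. If we also forbid all $\#$-free words of some fixed length, only computations shorter than that length are ever tested.

### 2.2 Two letters suffice

**Proposition 1.** *From a context-free $L\subseteq A^+$ one can construct a context-free $L'\subseteq\{0,1\}^+$ that is unavoidable if and only if $L$ is. The construction preserves determinism and linearity.*

## 3 Undecidability

**Theorem 2.** *Unavoidability of the language of a deterministic pushdown automaton over $\{0,1\}$ is $\Sigma^0_1$-complete.*

The automata in the proof push and pop many times in order to parse trees. A linear grammar cannot do this, so the next theorem needs a different construction.

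**Theorem 3.** *Unavoidability of the language of a linear grammar over $\{0,1\}$ is undecidable.*

**Corollary 4.** *Over $\{0,1\}$ there are a deterministic context-free language and a linear language, each of which is avoided by some bi-infinite word but by no periodic one.*

For $I\subseteq A^+$, write $u\le_I v$ if $v$ is obtained from $u$ by successively inserting words of $I$.

**Corollary 5.** *It is undecidable whether $\le_I$ is a well-quasi-order on $\{0,1\}^*$, both for deterministic context-free $I$ and for linear $I$.*

The languages in the criterion of [BEH] have a special form, and we make no claim about that special case. Our results show that a decision procedure for it cannot be a general test for unavoidability.

## 4 Expressive Power

### 4.1 Background on subshifts

See [LM] for the basic notions. A *subshift* is a closed shift-invariant subset of $A^{\mathbb Z}$, or equivalently a set of the form $X_L$. It is *effective* if $L$ can be chosen recursively enumerable. If a nonempty subshift $X$ has $p_X(m)$ factors of length $m$, its *entropy* is
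$$h(X)=\lim_m \frac{\log_2p_X(m)}m=\inf_m \frac{\log_2p_X(m)}m .$$

Hochman [Hoc] showed that every effective subshift can be simulated by finitely many local constraints in three dimensions. Durand, Romashchenko and Shen [DRS] and Aubrun and Sablik [AS] reduced this to two dimensions. With context-free constraints, one dimension is enough.

### 4.2 The characterization

**Theorem 6.** *A subshift $X\subseteq\Sigma^{\mathbb Z}$ is effective if and only if it is the image of some $X_L$, with $L$ context-free, under a letter-to-letter map. A grammar for $L$ can be computed from an enumeration of forbidden words for $X$. If $X\ne\emptyset$, the construction gives $h(X_L)=h(X)$.*

**Example.** The bi-infinite square-free ternary words form an effective subshift. They can therefore be defined by context-free forbidden factors once an auxiliary track is added. By [ER, RW], the ternary words containing a square do not themselves form a context-free language.

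### 4.3 Entropy

A real number is *upper semicomputable* if it is the limit of a computable nonincreasing sequence of rationals.

**Corollary 7.** *The entropies of the nonempty subshifts $X_L$ with $L$ context-free are exactly the nonnegative upper semicomputable reals.*

Hochman and Meyerovitch [HM] found the same set of numbers for two-dimensional shifts of finite type.

## 5 Proofs

### 5.1 Proof of Proposition 1

Let $A=\{a_1,\dots,a_r\}$, and define the morphism $\theta$ by $\theta(a_i)=01^i$. Put
$$L'=\{00,\,1^{r+1}\}\cup\theta(L)0 .$$
The bi-infinite words avoiding $00$ and $1^{r+1}$ are the shifts of the words $\theta(x)$ with $x\in A^{\mathbb Z}$. Also, $\theta(w)0$ occurs in $\theta(x)$ if and only if $w$ occurs in $x$. Hence $X_{L'}=\emptyset$ if and only if $X_L=\emptyset$.

Applying $\theta$ to the terminals of a grammar preserves linearity. A deterministic automaton can decode each letter when it reads the following $0$. ∎

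### 5.2 Forcing a computation with binomial trees

**Configurations.** Let $M$ be a deterministic Turing machine with a one-sided tape, started on the blank tape. We assume that it never moves off the left end, and that it repeats its configuration once it has halted.

For $n\ge1$, let $d_n\in\Delta^n$ describe the first $n$ cells after $n-1$ steps, with the state attached to the scanned cell. Let $d_0$ be empty. There is a local rule $g$ such that $d_{n+1}=\sigma(d_n)$, where $\sigma(u)$ has length $|u|+1$ and
$$\sigma(u)[i]=g(u[i-1],u[i],u[i+1])\qquad(0\le i\le|u|).$$
Positions outside $u$ are read as $\bot$, and $g(\bot,\bot,\bot)$ is the initial cell.

Let $\bar\Delta$ be a disjoint copy of $\Delta$, and let $\Gamma=\Delta\cup\bar\Delta$. For $u\in\Delta^*$, let $\tilde u$ be the barred copy of $u^R$. Put $c_n=d_n$ for even $n$ and $c_n=\tilde d_n$ for odd $n$. The relation
$$S=\{(u,\widetilde{\sigma(u)}):u\in\Delta^*\}\ \cup\ \{(\tilde u,\sigma(u)):u\in\Delta^+\}$$
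is a partial function that sends $c_n$ to $c_{n+1}$. Since $g$ is local, a deterministic finite automaton can test whether $(v,v')\in S$ by reading $v^R\bot$ and $v'$ in parallel.

**Trees.** Let
$$B=\Gamma\times\{\text{leaf},\text{inner}\}\times\{\text{last},\text{nonlast}\}.$$
The first component of a letter is its *label*. A nonempty word inherits the label and the last/nonlast flag of its first letter.

A *tree* is a word of one of two kinds:

- a single leaf letter, which has *degree* $0$ and empty *content*;
- a word $b\,t_1\cdots t_k$ with $k\geq1$, where $b$ is an inner letter, the *children* $t_1,\dots,t_k$ are trees, $t_k$ is last, and the other children are nonlast. Its degree is $k$, and its content is the sequence of labels of its children.

Induction on length shows that no tree is a proper prefix of another, and that the decomposition into children is unique. In particular, at most one tree starts at any position of a word.

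An *$n$-tree* is a tree of degree $n$ and content $c_n$ whose children are, in order, a $0$-tree, a $1$-tree, …, an $(n-1)$-tree. Its shape is that of a binomial tree. It has length $2^n$, and it is determined by $n$ and its first letter.

Let $L_M\subseteq B^+$ consist of the following words.

- **(F1)** Two inner letters.
- **(F2)** $st$, where $s$ and $t$ are trees and $\deg t\le\deg s$.
- **(F3)** $s\,b\,t_1\cdots t_{k+1}$, where $s$ is a nonlast tree of degree $k$, $b$ is an inner letter, and all the $t_i$ are nonlast trees.
- **(F4)** $st$, where $s$ is a nonlast tree, $t$ is a tree of degree $\deg s+1$, and the pair of their contents is not in $S$.

**Lemma 8.** *A deterministic pushdown automaton for $L_M$ can be computed from $M$.*

*Proof.* An automaton can read one tree and detect its end by stacking the flags of the unfinished inner nodes. Afterwards the stack is as it was before.

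Using this subroutine on the children, our automaton reads a tree $s$, of degree $k$ say. It remembers the flag of $s$ and leaves the content of $s$ on the stack, with the last letter on top.

If the next letter is a leaf, the automaton accepts by (F2). If it is an inner letter, the automaton reads the following trees $t_1,t_2,\dots$. For each one it pops a label, or sees the bottom of the stack. It feeds the popped symbol and the label of $t_j$ to the finite automaton for $S$. At the end of $t_j$ it acts as follows.

- If $j\le k$, it accepts when $t_j$ is last, and continues otherwise.
- If $j=k+1$, it accepts exactly when $s$ is nonlast and either $t_j$ is nonlast or the test for $S$ fails.

Any further input is rejected. This recognizes (F2)–(F4), and (F1) is a finite set. ∎

**Lemma 9.** *Every $n$-tree avoids $L_M$. Every tree occurring in it as a factor is an $m$-tree for some $m$.*

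*Proof.* A subtree starts at each position of an $n$-tree. By uniqueness, the factors that are trees are exactly the subtrees, which gives the second claim. An inner letter is followed by a $0$-tree, so (F1) does not occur.

Let $s$ be a subtree of degree $k$ that is followed by another letter.

If $s$ is nonlast, that letter starts the next sibling, a $(k+1)$-tree. This sibling has content $c_{k+1}$, and its $(k+1)$st child is last. So none of (F2)–(F4) begins with $s$.

If $s$ is last, only (F2) can apply. The following letter starts the next sibling of a proper ancestor of $s$, and that sibling has degree greater than $k$. ∎

**Lemma 10.** *Let $y\in X_{L_M}$.*

1. *Every nonlast $n$-tree in $y$ is immediately followed by an $(n+1)$-tree.*
2. *At every position of $y$ there starts either a tree $b\,t_0\cdots t_{k-1}$ with $k\ge0$, or an infinite word $b\,t_0t_1\cdots$. In both cases $b$ is a letter and each $t_i$ is an $i$-tree.*
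3. *For every $n$, there is an $n$-tree in $y$ to the right of any given position.*

*Proof.* (1) We use induction on $n$. Let $s$ be a nonlast $n$-tree. The next letter $b$ is inner by (F2). The letter after it is a leaf by (F1), so it is a $0$-tree $t_0$.

As long as $t_i$ is nonlast and $i<n$, the induction hypothesis provides an $(i+1)$-tree $t_{i+1}$ directly after it. By (F3), we cannot obtain nonlast trees $t_0,\dots,t_n$ in this way. So we reach a last tree $t_j$ with $j\le n$.

Then $t=b\,t_0\cdots t_j$ is a tree of degree $j+1$. By (F2) we have $j=n$, and by (F4) the content of $t$ is $c_{n+1}$.

(2) A leaf letter gives the case $k=0$. An inner letter is followed by a $0$-tree. Apply (1) repeatedly, stopping if a last tree appears.

(3) Suppose that no $n$-tree starts to the right of some position. By (2), a tree of degree at most $n$ then starts at every later position. So a suffix of $y$ is an infinite product of trees of degree at most $n$. By (F2) their degrees strictly increase, which is impossible. ∎

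**Lemma 11.** *The subshift $X_{L_M}$ is nonempty and has entropy zero.*

*Proof.* It is nonempty by Lemma 9 and compactness.

Take a factor of length $m$ of some $y\in X_{L_M}$. Starting at its first position, cut $y$ into consecutive pieces as in Lemma 10(2). The degrees of the finite pieces strictly increase, and a piece of degree $k$ has length $2^k$. So the factor meets at most $\log_2m+1$ pieces.

In each piece, record the letter $b$ and the first letters of those $t_i$ that start inside the factor. This is at most $\log_2m+2$ letters per piece. The recorded sequence determines the factor, since the flags show where each piece ends. Hence there are $2^{O(\log^2m)}$ factors of length $m$. ∎

### 5.3 Proof of Theorem 2

Add to $L_M$ all letters whose label, barred or not, contains the halting state. The resulting language $L$ is deterministic.

If $M$ halts, some $c_n$ contains the halting state, so $X_L=\emptyset$ by Lemma 10(3). If $M$ does not halt, then by Lemma 9 every $n$-tree whose own label is the blank symbol avoids $L$.

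Thus $L$ is unavoidable if and only if $M$ halts. Proposition 1 reduces the alphabet to two letters, and membership in $\Sigma^0_1$ was noted in Section 2. ∎

### 5.4 Proof of Theorem 6

Suppose that $X=\pi(X_L)$, with $L$ context-free and $\pi$ letter-to-letter. By compactness, $w$ is not a factor of $X$ if and only if there is an $m$ such that every word $uvu'$ with $|u|=|u'|=m$ and $\pi(v)=w$ has a factor in $L$. The non-factors of $X$ are therefore recursively enumerable, so $X$ is effective.

Conversely, let $X=X_F$ with $F\subseteq\Sigma^+$ recursively enumerable. Choose a machine $M$ whose tape has an output track and which has distinguished output states, such that:

- whenever $M$ is in an output state, the output track holds $w^R$ followed by blanks, for some $w\in F$;
- for every $w\in F$, this happens with $w^R$ at two consecutive steps.

Say that $c\in\Gamma^*$ *displays* $w$ if $c$ is unbarred, contains an output state, and spells $w^R$ on its output track once blanks are erased. One of any two consecutive indices is even. Hence the words displayed by $c_0,c_1,\dots$ are exactly the words of $F$.

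Work over the alphabet $\Sigma\times B$, with projections $\pi_\Sigma$ and $\pi_B$. Let $K$ be the set of words $uzt$ such that $u$ is nonempty, $z$ is arbitrary, and $\pi_B(t)$ is a tree whose content displays $\pi_\Sigma(u)$.

The language $K$ is context-free. An automaton pushes $\pi_\Sigma(u)$, guesses where $u$ ends and where $t$ starts, and reads $t$ child by child as in Lemma 8. It matches the output letters in the children's labels against the stored word. The other conditions on the content are regular.

Put $L=\pi_B^{-1}(L_M)\cup K$. We claim that $\pi_\Sigma(X_L)=X$.

Let $(x,y)\in X_L$, and suppose that some $w\in F$ occurs in $x$. By Lemma 10(3), a tree whose content displays $w$ occurs in $y$ further to the right. This gives a factor in $K$, a contradiction. Hence
$$X_L\subseteq X\times X_{L_M}.$$

For the other inclusion, use compactness to choose $y^*\in B^{\mathbb Z}$ each of whose factors occurs in some $n$-tree. By Lemma 9, $y^*$ avoids $L_M$, and its trees display only words of $F$. So $(x,y^*)\in X_L$ for every $x\in X$. This proves the claim.

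Finally, if $X\neq\emptyset$, then $h(X)\le h(X_L)\le h(X)+h(X_{L_M})=h(X)$ by Lemma 11. ∎

### 5.5 Proof of Corollary 7

The non-factors of $X_L$ are recursively enumerable. So the numbers $p_{X_L}(m)$ can be approximated from above, uniformly in $m$, and $h(X_L)$ is upper semicomputable.

For the converse, Theorem 6 shows that it suffices to realize a given upper semicomputable $h\ge0$ by an effective subshift. This is known (compare [HS]), and we recall a construction.

Let $h_1\ge h_2\ge\cdots$ be computable rationals with limit $h$, and let $r\ge h_1$ be a positive integer. The *support* of a word over $\{0,1,\dots,2^r\}$ is obtained by replacing its nonzero letters by $1$. Forbid the words whose support is unbalanced. For all $m$ and $n$, also forbid the words of length $m$ with more than $mh_n/r+1$ nonzero letters.

There are $O(m^3)$ balanced binary words of length $m$ [Lot, Chapter 2], so the subshift has $O(m^3 2^{mh+r})$ factors of length $m$. It contains every word whose support is a mechanical word of slope $h/r$, so it has at least $2^{mh-r}$ such factors. Its entropy is $h$. ∎

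### 5.6 A tiling problem

We turn to linear languages. An *affine system* consists of finitely many closed unit squares $U_i\subseteq\mathbb R^2$ with integer corners, together with rational affine maps $f_i(z)=P_iz+e_i$. An *orbit* is a finite or infinite sequence of points $z_k\in U_{i_k}$ with $z_{k+1}=f_{i_k}(z_k)$.

We use the following result of Kari [Kar], derived from Hooper's theorem on immortal Turing machines [Hoo].

> It is undecidable whether an affine system has an infinite orbit.

By compactness, a system with orbits of every finite length has an infinite orbit.

A *tile system* is a finite set $Q$ with relations $H,V\subseteq Q^2$ and a *phase* map $\rho:Q\to\{0,\dots,4\}$, such that $(q,q')\in H$ implies $\rho(q')\equiv\rho(q)+1\pmod 5$.

A *tiling of height* $K\le\infty$ assigns a tile $\tau(k,m)$ to all integers $1\le k\le K$ and $m\in\mathbb Z$, subject to
$$\rho(\tau(k,m))\equiv m \pmod 5,\qquad(\tau(k,m),\tau(k,m+1))\in H,$$
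$$(\tau(k,5m),\tau(k+1,m))\in V\quad\text{for }k<K.$$

The next lemma is Kari's construction for the hyperbolic plane [Kar], with branching five instead of two.

**Lemma 12.** *From an affine system one can compute a tile system with two properties. An infinite orbit yields a tiling of infinite height. A tiling of finite height $K$ yields an orbit of length $K$.*

*Proof.* We use the maximum norm. Let $N$ be a common denominator of the entries of all $P_i$ and $e_i$, and let $R$ bound the norm of all points in the squares. Let $C$ be the finite set of vectors in $\frac1N\mathbb Z^2$ of norm at most $\max_i\|P_i\|+4R+5$.

A tile is a tuple $(i,\rho,a,b,u,u')$ in which $a$ is a corner of $U_i$, $b$ is a corner of some square, $u,u'\in C$, and
$$f_i(a)+u-u'=\begin{cases}5b&\text{if }\rho=0,\\0&\text{otherwise.}\end{cases}\tag{1}$$
The relation $H$ requires equal indices $i$, consecutive phases, and that $u'$ of the first tile equal $u$ of the second. The relation $V$ requires that $b$ of the first tile equal $a$ of the second.

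Given an infinite orbit, let row $k$ use the index $i=i_k$. With floors taken coordinatewise, set
$$a(k,m)=\lfloor(m+1)z_k\rfloor-\lfloor mz_k\rfloor,\qquad b(k,m)=a(k+1,\lfloor m/5\rfloor),$$
$$u(k,m)=P_i\lfloor mz_k\rfloor+me_i-5\big\lfloor\lceil m/5\rceil z_{k+1}\big\rfloor,\qquad u'(k,m)=u(k,m+1).$$
Then $a(k,m)$ is a corner of $U_i$. Since $P_i(mz_k)+me_i=mz_{k+1}$, we have $u(k,m)\in C$. Equation (1) holds because $\lceil(m+1)/5\rceil-\lceil m/5\rceil$ is $1$ when $5\mid m$ and $0$ otherwise. The relations $H$ and $V$ hold by construction.

Conversely, take a tiling of height $K$. Each row $k$ has a single index $i_k$. For an integer $\ell\ge1$, let $\alpha_k\in U_{i_k}$ be the average of the components $a$ in row $k$ over $0\le m<5^{K-k}\ell$. Sum (1) over this range. The terms $u-u'$ telescope, and $V$ gives
$$\alpha_{k+1}=f_{i_k}(\alpha_k)+O(1/\ell)\qquad(k<K).$$
Any limit point of $(\alpha_1,\dots,\alpha_K)$ as $\ell\to\infty$ is an orbit. ∎

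### 5.7 Probes

Fix a tile system. Let $D=\{1,2,3,4\}$ and $A=D\cup(D\times Q)$. We call the letters of $D\times Q$ *pair letters*. Every letter has a *digit* in $D$, which we also regard as a nonzero residue modulo $5$. For a word $x$, let $\hat x(n)$ be the digit of the letter $x(n)$.

For a nonzero integer $n=5^ku$ with $5\nmid u$, put $\delta(n)=u\bmod5$. The map $\delta$ is multiplicative. We will force the digits of a word to follow $\delta$, and store row $k$ of a tiling at the positions divisible by $5^k$ but not by $5^{k+1}$. To reach such positions with a linear grammar, we compare the word on one side of a position with a dilated copy on the other side.

Let $x(t)$ be a pair letter and let $\lambda\in D$. An integer $d\ge1$ *agrees* if
$$\hat x(t+5\lambda d)\equiv-\lambda\,\hat x(t-d)\pmod5 .$$
Suppose that $1,\dots,d-1$ agree, that $d$ does not, and that $\hat x(t-d)\equiv-1$. We then say that the *$\lambda$-probe at $t$ returns* the letter $x(t+5\lambda d)$. The factor from $t-d$ to $t+5\lambda d$ is its *trace*. If there is no such $d$, the probe returns nothing.

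**Lemma 13.** *Fix $\lambda$, a pair letter $a$ and a letter $b$. The traces of $\lambda$-probes at $a$ that return $b$ form a linear language.*

*Proof.* If $b$ has digit $\lambda$, the language is empty. Otherwise it is generated from $Z$ by the rules
$$Z\to e\,Y\,w\,b,\qquad Y\to f\,Y\,w\,g,\qquad Y\to a .$$
Here $w$ ranges over $A^{5\lambda-1}$ and $e$ over the letters of digit $4$. The letters $f,g$ range over all choices for which the digit of $g$ is $-\lambda$ times the digit of $f$ modulo $5$. ∎

For $k\geq1$, say that $x$ is *$k$-aligned at $t$* if $x(t)$ is a pair letter and $\hat x(t+n)=\delta(n)$ for every position $t+n$ of $x$ with $5^k\nmid n$. In that case, whenever the positions involved exist,
$$\text{every $d$ with }5^{k-1}\nmid d\text{ agrees,}\qquad\text{and}\qquad \hat x(t-i\,5^{k-1})\equiv-i\ \text{ for }i=1,2.\tag{2}$$
The first statement follows from $\delta(5\lambda d)\equiv\lambda\delta(d)$ and $\delta(-d)\equiv-\delta(d)$.

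**Lemma 14.** *Let $x\in A^{\mathbb Z}$ be $k$-aligned at $t$. If $\hat x(t+\lambda5^k)\ne\lambda$, then the $\lambda$-probe at $t$ returns $x(t+\lambda5^k)$.*

*Proof.* By (2), the first disagreement is at $d=5^{k-1}$, and there $\hat x(t-d)\equiv-1$. ∎

**Lemma 15.** *Let $x=x(1)x(2)\cdots$ satisfy $\hat x(n)=\delta(n)$ for all $n$, and have pair letters exactly at the multiples of $5$. Let $t=5^ku$ with $k\ge1$ and $5\nmid u$. Then the $\lambda$-probe at $t$ returns $x(t+\lambda5^k)$ or nothing.*

*Proof.* The word is $k$-aligned at $t$, so all $d<5^{k-1}$ agree. If $5^{k-1}$ disagrees, we are done.

Otherwise $\delta(u+\lambda)=\lambda$. Since $5\nmid u$, this forces $u+\lambda\equiv0\pmod 5$. By (2), all $d<2\cdot5^{k-1}$ now agree. At $d=2\cdot5^{k-1}$ the left digit is $-2$, and the right digit is $\delta(u+2\lambda)=\lambda\not\equiv2\lambda$. This is the first disagreement, and its left digit is not $-1$. So the probe returns nothing. ∎

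### 5.8 Proof of Theorem 3

Take an affine system and its tile system from Lemma 12. Consider a $\lambda$-probe at a letter $(r,q)$ that returns $(r',q')$. With $r+\lambda$ computed in the integers, call the probe *correct* if it satisfies these three conditions.

- **(P1)** If $r+\lambda\ne5$, then $r'\equiv r+\lambda\pmod5$.
- **(P2)** If $r+\lambda<5$, then $q'=q$. If $r+\lambda>5$, then $(q,q')\in H$.
- **(P3)** If $r+\lambda=5$ and $\rho(q)\ne4$, then $r'=\rho(q)+1$. If $r+\lambda=5$ and $\rho(q)=0$, then also $(q,q')\in V$.

Let $L$ consist of the traces of all incorrect probes, together with all two-letter words outside
$$(D\times Q)\,1\ \cup\ \{12,\,23,\,34\}\ \cup\ 4\,(D\times Q).$$
By Lemma 13, a linear grammar for $L$ can be computed. We show that $L$ is avoidable if and only if the affine system has an infinite orbit.

**From an orbit to a word.** Let $\tau$ be a tiling of infinite height. Define $x(n)=n\bmod5$ for $n\geq 1$ with $5\nmid n$, and
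$$x\big(5^k(5m+r)\big)=(r,\tau(k,m))\qquad(k\ge1,\ m\ge0,\ r\in D).$$
This word has no forbidden two-letter factor.

By Lemma 15, a $\lambda$-probe at $5^k(5m+r)$ can return only the letter at $5^k(5m+r+\lambda)$. Conditions (P1) and (P2) follow at once.

If $r+\lambda=5$ and $\rho(\tau(k,m))=j\ne4$, that position is $5^{k+1}(5\lfloor m/5\rfloor+j+1)$. It carries the letter $(j+1,\tau(k+1,\lfloor m/5\rfloor))$, so (P3) holds. Thus $x$ avoids $L$.

**Every avoiding word is aligned.** Let $x\in X_L$. We show by induction that for every $k$ it is $k$-aligned at some position. The two-letter constraints place pair letters at exactly every fifth position, and they make $x$ $1$-aligned at each of these.

Suppose that $x$ is $k$-aligned at $t$. It is then $k$-aligned at every $t+j5^k$. Put
$$\varphi(j)=j-\hat x(t+j5^k)\in\mathbb Z/5\mathbb Z .$$
Let $j<j'\le j+4$ and $\lambda=j'-j$. If $\hat x(t+j'5^k)=\lambda$, then $\varphi(j')\equiv j$. Otherwise Lemma 14 applies at $t+j5^k$, and (P1) gives $\varphi(j)\equiv j'$ or $\varphi(j)=\varphi(j')$. In all cases,
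$$\varphi(j')\equiv j\quad\text{or}\quad\varphi(j)\equiv j'\quad\text{or}\quad\varphi(j)=\varphi(j').\tag{3}$$

Consider a window of five consecutive integers. Each $\varphi(j)$ is congruent to exactly one member of the window. So at most five of the ten pairs in the window satisfy one of the first two alternatives in (3). Hence $\varphi(i)=\varphi(i')=z$ for two distinct members $i,i'$.

Suppose that a member $j\not\equiv z$ had $\varphi(j)\ne z$. Then (3) would give both $\varphi(j)\equiv i$ and $\varphi(j)\equiv i'$, which is impossible. So $\varphi(j)=z$ for every $j\not\equiv z$ in the window.

Two consecutive windows share four members. At least two of these are congruent to neither window's value of $z$, so the two values coincide. Therefore there is a single $z\in\{0,\dots,4\}$ such that
$$\hat x(t+j5^k)\equiv j-z\qquad\text{for all }j\not\equiv z .$$
This says that $x$ is $(k+1)$-aligned at $t+z5^k$, which completes the induction.

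**From a word to an orbit.** Fix $K$, and shift $x\in X_L$ so that it is $(K+2)$-aligned at $0$. For $1\le k\le K+1$, the word is $k$-aligned at every multiple of $5^k$, and position $5^k(5m+r)$ carries a pair letter of digit $r$.

Apply Lemma 14 and (P2) with $\lambda=1$ and $r=1,2,3$. They show that the four letters at $5^k(5m+r)$, for $r\in D$, carry the same tile. Call it $\tau(k,m)$. The same argument with $r=4$ and $\lambda=2$ gives $(\tau(k,m),\tau(k,m+1))\in H$. In particular, $\rho(\tau(k,m))\equiv m+s_k$ for a constant $s_k$.

Now let $k\le K$. The digit at $5^{k+1}(m+1)$ differs from at least one of $1$ and $2$. By Lemma 14, the letter there is returned by the $1$-probe at $5^k(5m+4)$ or by the $2$-probe at $5^k(5m+3)$. So (P3) applies to $\tau(k,m)$ and this letter.

Choose $m$ with $m\not\equiv4$ and $m+s_k\not\equiv4$. The digit at $5^{k+1}(m+1)$ is congruent to $m+1$ by alignment, and to $m+s_k+1$ by (P3). Hence $s_k\equiv0$.

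The tile $\tau(k,5m)$ therefore has phase $0$ for every $m$. The letter at $5^{k+1}(5m+1)$ carries $\tau(k+1,m)$, so (P3) gives $(\tau(k,5m),\tau(k+1,m))\in V$.

Thus there are tilings of every finite height. By Lemma 12 and compactness, the affine system has an infinite orbit. Kari's theorem and Proposition 1 finish the proof. ∎

### 5.9 Proofs of Corollaries 4 and 5

The factors of a periodic word form a regular language. So it is decidable whether a given periodic word avoids a given context-free language. Suppose that in one of our two classes every avoidable language were avoided by a periodic word. Avoidability would then be semidecidable in that class. Since unavoidability is also semidecidable, this contradicts Theorem 2 or Theorem 3. This proves Corollary 4.

If $I$ is avoidable, the words avoiding it form an infinite antichain for $\le_I$. If $I$ is unavoidable, it has a finite unavoidable subset $I_0$. By [EHR], $\le_{I_0}$ is a well-quasi-order, and hence so is the larger quasi-order $\le_I$. Corollary 5 now follows from Theorems 2 and 3. ∎
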